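# A No-Lose Theorem for Arbitrary Scalar Sectors and Arbitrary Higgs Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the absence of one-loop Landau poles below $10^{16}$ GeV limits the root-mean-square Higgs mass, weighted by the squared $ZZ$ couplings, to 215 GeV. The result holds for any number of scalar multiplets, in any representations and with any renormalizable potential, given the standard gauge group and naturally flavor-conserving Yukawa couplings. We then find the least observable Higgs spectrum exactly. The inclusive Higgs-strahlung cross section is at least 39 fb at $\sqrt s=500$ GeV and 53 fb at 365 GeV, however the Higgs bosons are distributed in mass and however they decay. If the squared $ZZ$ coupling of the 125 GeV boson falls short of its standard value by a fraction $\delta$, further Higgs bosons must exist with weighted mean squared mass below $(125\ {\rm GeV})^2+(175\ {\rm GeV})^2/\delta$.

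---

**1.** This paper establishes a minimum Higgs signal at an $e^+e^-$ collider that depends neither on the scalar content of the theory nor on the shape of the Higgs spectrum. The no-lose theorem of Espinosa and Gunion [1] takes two things as input: a mean Higgs mass $m_B\lesssim200$ GeV, carried over from supersymmetric models, and a spectrum that is flat in mass. We derive a bound on $m_B$ and remove the assumption on the spectrum. The theorem then applies also to whatever part of the Higgs sector the 125 GeV boson does not account for.

We make three assumptions.

(a) The theory is renormalizable and has the Standard Model (SM) gauge group. Its scalar multiplets and potential are arbitrary, with cubic terms and CP violation allowed. The vacuum is a local minimum that preserves color and charge and has $\rho\le1.001$ at tree level.

(b) The top quark couples to one combination of doublets. The $b$ and $\tau$ may couple, with any strength, to combinations orthogonal to it. The other Yukawa couplings of SM fermions, and all their masses except $m_t$, are neglected. This covers natural flavor conservation at any $\tan\beta$. Extra fermions in any representation are allowed if they do not mix or share Yukawa couplings with SM fermions, and couple to no scalars other than gauge singlets.

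(c) The one-loop running couplings stay finite from $\mu_0=173$ GeV to $10^{16}$ GeV. Heavy fields obeying (a) and (b) may enter at intermediate thresholds, with tree-level matching.

The Higgs bosons $h_i$ are the neutral scalars of the theory at $\mu_0$. Masses and rates are computed at tree level and, as in [1], for narrow states.

Collect all scalars in a real vector $\phi$ with vacuum value $\phi_0$, and let $\theta$ be the real antisymmetric matrix generating $T_3$ rotations. Then $m_Z^2=(g^2+g'^2)|\theta\phi_0|^2$, so $|\theta\phi_0|=v/2$ with $v=246.2$ GeV. Differentiating $m_Z^2$ gives the $ZZh_i$ couplings in SM units, $\kappa_i=-4(\theta^2\phi_0)_i/v$. Let $V_4$ be the quartic part of the potential $V$, and define

$$n_0=\frac{\theta\phi_0}{|\theta\phi_0|},\qquad \lambda_0=4V_4(n_0).$$

We start from the known sum rules [1–3], written as

$$N\equiv\sum_i\kappa_i^2=4|\theta n_0|^2\ge1,\qquad \sum_i\kappa_i^2m_i^2=2\lambda_0v^2. \tag{1}$$

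The first holds because every component of $n_0$ has $|t_3|\ge1/2$. For the second, put $e=\theta\phi_0$ and $k=\theta^2\phi_0$, and differentiate $V'(e^{\alpha\theta}\phi_0)=0$ at $\alpha=0$. The first two derivatives give $V''e=0$ and $V''k=-V'''(e,e,\cdot)$. The third, contracted with $e$, gives $3V'''(e,e,k)+24V_4(e)=0$. Hence $k\cdot V''k=8V_4(e)$, which is the second rule.

Our main result is that (a)–(c) imply $\lambda_0<0.38N$, and therefore

$$\boxed{\ \sum_i\kappa_i^2m_i^2\le m_B^2\sum_i\kappa_i^2,\qquad m_B=215\ {\rm GeV}.\ } \tag{2}$$

**2.** The general sum rules of Langacker and Weldon [2] and of Comelli and Espinosa [3] leave the quartic coupling to be bounded separately in each model. In the SM, a cutoff of $10^{16}$ GeV gives a mass limit of 180–200 GeV [3,4], so the constant in (2) cannot be lowered by much. Related analyses exist for two doublets [5], for one extra multiplet [6], and for several next-to-minimal sectors [7]. For supersymmetric models with general matter content, Espinosa and Quirós find about 205 GeV [8]. Those models fall outside (b), but Secs. 4–6 need only (1) and (2) and so apply to them too. We know of no earlier numerical bound derived for all scalar sectors with unconstrained quartic couplings.

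The difficulty is that $\lambda_0$ runs together with arbitrarily many other couplings. We eliminate them with an inequality that is valid for any gauge group. It extends the positivity argument of Coleman and Gross [9] to include gauge interactions.

Let $\tau=\ln(\mu/\mu_0)/16\pi^2$. The general one-loop equation [10] is

$$\frac{dV_4}{d\tau}=\tfrac12{\rm Tr}(V_4'')^2+\tfrac32{\rm Tr}M_V^4-{\rm Tr}(M_F^\dagger M_F)^2+\Big(\Gamma\phi+3\sum_A\theta_A^2\phi\Big)\cdot V_4'. \tag{3}$$

Here the $\theta_A$ are the real gauge generators, including their couplings, and $(M_V^2)_{AB}=\theta_A\phi\cdot\theta_B\phi$. The matrix $M_F$ is the part of the Weyl mass matrix linear in $\phi$, and $\Gamma$ is the Yukawa part of the scalar anomalous dimension.

Take any unit vector $n(\tau)$, and put $\lambda=4V_4(n)$, $u=V_4'(n)$ and $H=V_4''(n)$. Homogeneity and gauge invariance give

$$u=\lambda n+u_\perp,\qquad Hn=3u,\qquad H\theta_An=\theta_Au,$$

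where $\perp$ denotes the part orthogonal to $n$.

Choose the generators so that $M_V^2(n)$ is diagonal, with entries $m_A^2$. The vectors $e_A=\theta_An/m_A$ with $m_A\ne0$ are orthonormal and orthogonal to $n$. With $\mu_A=e_A\cdot He_A$ we have

$${\rm Tr}H^2\ge9\lambda^2+18|u_\perp|^2+\sum_A\mu_A^2,\qquad \sum_A\theta_A^2n\cdot u=-\sum_Am_A^2\mu_A .$$

The inequality keeps only the row and column of $H$ along $n$ and the diagonal entries along the $e_A$.

Now insert these relations in $d\lambda/d\tau=4(dV_4/d\tau)(n)+4\dot n\cdot u$, and set $\xi=(\Gamma n+\dot n)_\perp$. The unknown quartic couplings occur only in the combinations

$$2\mu_A^2-12m_A^2\mu_A+6m_A^4\ge-12m_A^4,\qquad 36|u_\perp|^2+4\xi\cdot u_\perp\ge-\tfrac19|\xi|^2 .$$

It follows that

$$\frac{d\lambda}{d\tau}\ge18\lambda^2-12\,{\rm Tr}M_V^4+4(n\cdot\Gamma n)\lambda-4\,{\rm Tr}(M_F^\dagger M_F)^2-\tfrac19|\xi|^2. \tag{4}$$

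No quartic coupling other than $\lambda$ remains.

**3.** We now prove (2) by integrating (4). The couplings at $\mu_0$ are [11]

$$g_3^2=1.36,\qquad g^2=0.42,\qquad g'^2=0.13,\qquad 2m_t^2/v^2=0.88,$$

where $m_t$ is the running mass. By (c), all couplings are finite for $0\le\tau\le1/5$. Define $x=1-5\tau$ and $r=-\frac15\ln x$, so that $dr=d\tau/x$. A divergence at any finite $r$ contradicts (c).

*Choice of direction.* Let $y_t$ be the full top Yukawa coupling and $P_t$ the projector on the doublet to which it couples. Let $n_D$ be the doublet part of $n$, and put $p=|n_D|^2$ and $h^2=y_t^2|P_tn|^2$. We choose

$$n(0)=n_0,\qquad \dot n=-3y_t^2P_tn+\frac{3h^2}{p}\,n_D . \tag{5}$$

Since $n_D\cdot\dot n=0$, this only rotates $n_D$ among the neutral doublet components. The weight of each representation in $n$ is therefore constant. The vector $n$ also remains orthogonal to the doublets of the $b$ and $\tau$, as it is initially because their masses are neglected. Thus $\Gamma n=3y_t^2P_tn$, and

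$$n\cdot\Gamma n=3h^2,\qquad 4\,{\rm Tr}(M_F^\dagger M_F)^2=6h^4,\qquad \tfrac19|\xi|^2=h^4\,\frac{1-p}{p}. \tag{6}$$

The initial value is $h^2(0)=2m_t^2/v^2$.

At a threshold, $n$, $h$ and the gauge couplings are continuous. The couplings $y_t$ and $y_b$ can only jump upward, by gaining components along new doublets. The same is true of $\lambda$, because integrating out heavy scalars $S$ with potential $\frac12S\cdot M^2S+S\cdot J(\phi)$ subtracts $\frac12J\cdot M^{-2}J$ from $V_4$ (cf. [12]). Upward jumps preserve every estimate below.

*Higher multiplets.* Let $\langle\cdots\rangle$ denote the average over multiplets with the weights they have in $n$. For the neutral member of a multiplet of isospin $t$, define

$$z=t_3^2,\qquad w=\tfrac12[t(t+1)-t_3^2],\qquad d=w/z-1 .$$

Then $N=4\langle z\rangle$. With $N_W=4\langle w\rangle$,

$$12\,{\rm Tr}M_V^4=\tfrac32g^4N_W^2+\tfrac34(g^2+g'^2)^2N^2. \tag{7}$$

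The weight of a multiplet is proportional to $z$ times its squared vacuum value. Multiplets with $z=0$ contribute to $m_W$ but not to $m_Z$. Hence $\langle d\rangle\le\rho-1\le0.001$.

The negative part of $d$ is at most $(4z-1)/6$. Indeed, $d\ge0$ for $z=1/4$, $d\ge-1/2$ for $z=1$, and $d>-1$ for $z\ge9/4$. Writing $\nu=N-1$ and $d_+=\max(d,0)$, we obtain

$$\langle d_+\rangle\le\nu/6+0.001 .$$

A multiplet with $z\neq0$ is complex and adds $t(t+1)(2t+1)/9$ to the $SU(2)$ beta-function coefficient. For $t\ge4$ this is at least 20, which violates (c). For $t\le7/2$, $d>0$ requires $z\le9/4$. Therefore $N_W=N+4\langle zd\rangle\le N+9\langle d_+\rangle$.

Multiplets with $z\ge1$ have total weight at most $\nu/3$. All other non-doublets in $n$ have $d\ge6$, and so have total weight at most $\langle d_+\rangle/6$. Together these facts give

$$N_W\le1.009+2.5\nu,\qquad 1-p\le0.362\,\nu+0.0002. \tag{8}$$

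*Gauge couplings.* Each threshold increases the gauge beta-function coefficients, so each $1/g_a^2$ is positive and concave on $[0,1/5]$. It follows that $xg_a^2$ is non-increasing. The extreme case, in which the couplings diverge at the cutoff, is the one that saturates the bound of [8]. In particular,

$$c=5+x\left(16g_3^2+\tfrac92g^2+\tfrac{17}6g'^2\right)$$

is non-increasing, and $c<29.1$. Each gauge coupling is also at least as large as in the SM, which gives

$$c\ge5+\frac{16x}{0.736+2.8(1-x)}+1.9x\qquad(x\ge0.6). \tag{9}$$

*Yukawa couplings.* Put $Y_t=xy_t^2$, $Y_b=xy_b^2$ and $Y=xh^2$. The one-loop equations [10] give

$$\frac{d\ln Y_t}{dr}=9Y_t+Y_b-c,\qquad \frac{d\ln Y_b}{dr}\ge9Y_b-c .$$

If $Y_t$ or $Y_b$ ever exceeded $c/9$, it would diverge at finite $r$, since $c$ cannot grow. So $Y_t,Y_b\le c/9<3.3$, a form of the quasi-fixed-point bound [13]. Using (5),

$$Y\le pY_t\le\frac{pc}9,\qquad \frac{d\ln Y}{dr}=3Y_t+Y_b+\frac{6Y}p-c\le\frac{6Y}p-\frac{5c}9. \tag{10}$$

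Thus $Y$ can increase only at points where $c<10.8\,Y/p$. Beyond any such point, the first inequality in (10) keeps $Y$ below 1.2 times its value there. As $Y$ is continuous,

$$Y(r_2)\le1.2\,Y(r_1)\qquad{\rm for}\ r_2\ge r_1. \tag{11}$$

*The quartic coupling.* For $\ell=x\lambda$, Eqs. (4), (6) and (7) give

$$\frac{d\ell}{dr}\ge18\ell^2-5\ell-0.2646N_W^2-0.2269N^2+6Y(2\ell-Y)-3.3\,Y(1-p).$$

Expand the right side about $\ell=0.37N$, where its slope in $\ell$ is positive. Use (8), and $Y\le1.056$ from (11). Whenever $\ell\ge0.37N$, we find

$$\frac{d\ell}{dr}\ge18(\ell-0.37N)^2+Q, \tag{12}$$

$$Q=0.117-6Y(Y-0.74)+(1.28+3.24Y)\nu+0.58\nu^2 .$$

Suppose that $\ell(0)=\lambda_0\ge0.38N$. There are two cases.

First let $\nu\ge0.39$. The function $Q$ is concave in $Y$ and exceeds 0.03 at both $Y=0$ and $Y=1.056$. Hence $Q>0.03$ throughout, and (12) makes $\ell$ diverge at finite $r$.

Now let $\nu<0.39$. Then (8) gives $p>6/7$. On an interval of length $\Delta r$ where $5c/9\ge a$, Eq. (10) implies $d(1/Y)/dr\ge a/Y-7$, so

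$$\frac1{Y_{\rm end}}\ge\frac7a+\left(\frac1{Y_{\rm start}}-\frac7a\right)e^{a\Delta r}. \tag{13}$$

Table I applies (13) to five successive intervals, with $a$ taken from (9). On all five, $Y$ decreases, because $a>7\times0.88$. After the last one, (11) gives $Y\le1.2\times0.615<0.765$. Consequently $Y\le0.765$, and so $Q>0.002$, for all $x\le0.9$.

Only in the first two intervals can $Q$ be negative. There it is at least $-0.623$ and $-0.256$, respectively, so $\ell$ falls by at most

$$0.623\times0.01026+0.256\times0.01082<0.01 .$$

Thus $\ell$ stays above $0.37N$ down to $x=0.9$, after which (12) again forces a divergence at finite $r$.

Both cases contradict (c). Hence $\lambda_0<0.38N$, and (2) follows from (1) because $\sqrt{0.76}\,v<215$ GeV.

**4.** We next ask which spectrum obeying (1) and (2) is hardest to see. The bound of [14] on the largest single Higgs cross section weakens as the number of states grows. Ref. [1] passes to a flat continuum, which OPAL later searched for [15], and counts events with recoil mass between 70 and 200 GeV. The sum rules alone do not put any state in that window. For example, $\kappa^2=0.94$ at 205 GeV and $\kappa^2=0.06$ at 60 GeV satisfy them even for $m_B=200$ GeV.

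The Born cross section for $e^+e^-\to Zh$ [16] can be written as $\sigma_{\rm SM}(m)=\sigma_0f(\gamma)$, where

$$\gamma=\frac{s+m_Z^2-m^2}{2m_Z\sqrt s},\qquad f(\gamma)=(\gamma^2+2)\sqrt{\gamma^2-1},$$

$$\sigma_0=\frac{G_F^2m_Z^7\,[1+(1-4\sin^2\theta_W)^2]}{12\pi\sqrt s\,(s-m_Z^2)^2},$$

and $f=0$ for $\gamma\le1$. Note that $\gamma$ is linear in $m^2$.

Since $f''=3\gamma^2(2\gamma^2-3)/(\gamma^2-1)^{3/2}$, the function $f$ is convex for $\gamma^2>3/2$. The ratio $f/(\gamma-1)$ has its minimum at the root $\gamma_*=1.556$ of $2\gamma^3-\gamma^2-2\gamma-2=0$. Define $\hat f$ by replacing $f$ on $[1,\gamma_*]$ with its chord, which is tangent to $f$ at $\gamma_*$. Then $\hat f$ is convex, non-decreasing and nowhere above $f$.

Write $\hat\sigma(m)=\sigma_0\hat f(\gamma)$. Jensen's inequality with weights $\kappa_i^2/N$ gives

$$\sum_i\kappa_i^2\,\sigma_{\rm SM}(m_i)\ge N\hat\sigma(m_B)\ge\hat\sigma(m_B). \tag{14}$$

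No stronger bound follows from $N\ge1$ and (2). If $\gamma(m_B)\ge\gamma_*$, equality holds for a single state at $m_B$. If $1<\gamma(m_B)<\gamma_*$, it holds for two states, at $\gamma=1$ and $\gamma=\gamma_*$.

A signal is therefore guaranteed as soon as $\sqrt s>m_Z+m_B\simeq306$ GeV. For $\sqrt s\ge383$ GeV, *no Higgs sector has a smaller inclusive rate than one SM Higgs boson of mass $m_B$*. The bound equals 50, 53, 39 and 34 fb at $\sqrt s=350$, 365, 500 and 550 GeV.

The worst case in the presence of background can also be found exactly. Take recoil-mass bins at masses $m_j$, covering all masses below some $M>m_B$, and neglect migration between bins. Let $b_j$ be the background in bin $j$, and $s_j>0$ the yield of a Higgs boson in that bin with $\kappa^2=1$.

Give each event the weight $(M^2-m_j^2)_+/s_j$. By (1) and (2), the expected weighted excess is

$$\sum_i\kappa_i^2(M^2-m_i^2)_+\ge\sum_i\kappa_i^2(M^2-m_i^2)\ge M^2-m_B^2 .$$

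Its ratio to the background fluctuation therefore satisfies

$$\frac S{\sqrt B}\bigg|_{\rm weighted}\ge\frac{M^2-m_B^2}{D},\qquad D^2=\sum_j\frac{b_j}{s_j^2}(M^2-m_j^2)_+^2. \tag{15}$$

The weights do not depend on the spectrum, so one test covers all models and carries no trials factor.

Suppose $M$ is an interior maximum of the right side of (15). Stationarity gives $D^2=(M^2-m_B^2)A$, where $A=\sum_jb_j(M^2-m_j^2)_+/s_j^2$. The spectrum

$$\kappa_j^2=\frac{b_j\,(M^2-m_j^2)_+}{A\,s_j^2} \tag{16}$$

then has $N=1$ and saturates (2). By the Cauchy–Schwarz inequality, no choice of weights gives it a significance above

$$\Big(\sum_j\kappa_j^4s_j^2/b_j\Big)^{1/2}=\frac DA=\frac{M^2-m_B^2}D .$$

So (16) is the least observable spectrum, and (15) is then optimal.

**5.** Converting these bounds into a luminosity requires detector input, and the numbers in this section are estimates.

At $\sqrt s=500$ GeV, the tangent to $\sigma_{\rm SM}$ as a function of $m^2$, taken at $m_B^2$, lies below $\sigma_{\rm SM}$ and vanishes at $m=354$ GeV. Averaging this tangent over the spectrum shows that states lighter than 355 GeV already supply the 39 fb of (14).

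For $Z\to e^+e^-,\mu^+\mu^-$ and 500 fb$^{-1}$, Refs. [1,17] find about 1350 signal events per unit $\kappa^2$ between 70 and 200 GeV, over a background of 6350. This corresponds to an efficiency, including branching ratios, above 0.04. If an efficiency of 0.04 is maintained for all masses below 355 GeV, every allowed spectrum gives

$$S\ge0.04\times39\times500=780 .$$

Then $S/\sqrt B\ge5$ provided that $B\le2.4\times10^4$, almost four times the tabulated background.

Continuing the tabulated plateau of 13 events per GeV outside the window would give $B\simeq9300$. In that case $S/\sqrt B\gtrsim8$ and $S/B\gtrsim8\%$, and about 200 fb$^{-1}$ suffices for $5\sigma$ statistically. For comparison, Ref. [1] obtains $S/\sqrt B\simeq7$–9 in its 70–200 GeV window for flat spectra only. As there, the background normalization must be known to well within $S/B$.

A full simulation supports the use of the recoil method from 10 to 408 GeV [18]. Its selections are tuned separately for each mass, however, so it does not directly supply the $s_j$ and $b_j$ needed in (15).

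**6.** Since one Higgs boson has been found, the remaining question is whether others must appear. Suppose the state at $m_h=125$ GeV has $\kappa_h^2=1-\delta$ with $\delta>0$, and include the scalars responsible for this deficit in the theory at $\mu_0$.

The other states have total weight $N-\kappa_h^2\ge\delta$. By (2), their weighted mean squared mass is at most

$$\frac{Nm_B^2-\kappa_h^2m_h^2}{N-\kappa_h^2}=m_h^2+\frac{N\,(m_B^2-m_h^2)}{N-\kappa_h^2}\le m_h^2+\frac{(175\ {\rm GeV})^2}{\delta}\equiv M_\delta^2. \tag{17}$$

The last step uses $N\ge1$. At least one new Higgs boson coupled to $ZZ$ therefore has mass at most $M_\delta$.

The missing coupling cannot be hidden at much higher masses. By Markov's inequality, new states lighter than $qM_\delta$ carry total weight at least $\delta(1-q^{-2})$ for every $q>1$. Repeating the proof of (14) for the new states alone gives

$$\sum_{i\ne h}\sigma(e^+e^-\to Zh_i)\ge\delta\,\hat\sigma(M_\delta). \tag{18}$$

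Likewise, (15) holds with $m_B$ replaced by $M_\delta$ and an overall factor $\delta$. Examples are given in Table II. These are guaranteed production rates. Whether they can be observed depends on backgrounds at those energies, which we have not computed.

An inequality of the form (17) for the second-lightest state appears in [3], with the quartic coupling undetermined. Numerical limits have been obtained in particular models [7]. Equation (17) supplies a single constant for all scalar sectors.

It also complements the recent no-lose argument of Englert et al. [19]. They saturate the unitarity sum rules with a minimal set of resonances and find a reach of up to about 6 TeV at future colliders. Using the unitarity limit of about 710 GeV [16] in place of $m_B$ would make $M_\delta$ four times larger. For $\delta=0.3\%$, the FCC-ee sensitivity quoted in [19], it would allow masses near 13 TeV. Under (a)–(c) the limit is 3.2 TeV.

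**7.** To conclude, the running of the quartic coupling that controls the Higgs mass sum rule obeys the closed inequality (4), whatever the scalar sector. Under (a)–(c) this gives $m_B=215$ GeV. The minimum cross section (14) and the worst-case significance (15) then hold for every spectrum and every decay pattern, and (17) and (18) extend the guarantee to Higgs bosons not yet seen.

The bound on $m_B$ is a leading-logarithm result: two-loop running and loop corrections to (1) are not included. Enlarged electroweak gauge groups and new large Yukawa couplings to non-singlet scalars are covered by (4), but not by the value 215 GeV.

---

---

**Table I.** Upper bounds on $Y$ from (13), starting from $Y=0.88$ at $x=1$. Each $a$ is $5/9$ of the right side of (9) at the lower end of the interval, rounded down. Each bound on $Y$ is rounded up before it is used in the next row.

| Range of $x$ | $\Delta r$ | $a$ | $Y_{\rm end}\le$ |
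|---|---|---|---|
| 1 to 0.95 | 0.01026 | 13.4 | 0.816 |
| 0.95 to 0.9 | 0.01081 | 11.6 | 0.765 |
| 0.9 to 0.8 | 0.02356 | 9.1 | 0.697 |
| 0.8 to 0.7 | 0.02671 | 7.4 | 0.649 |
| 0.7 to 0.6 | 0.03083 | 6.2 | 0.615 |

**Table II.** The mass bound (17) and the minimum Born cross section (18) for Higgs bosons other than the 125 GeV state.

| $\delta$ | $M_\delta$ (GeV) | $\sqrt s$ (TeV) | $\delta\,\hat\sigma(M_\delta)$ (fb) |
|---|---|---|---|
| 0.10 | 568 | 1.0 | 0.44 |
| 0.05 | 793 | 1.5 | 0.10 |
| 0.01 | 1755 | 3.0 | 0.0039 |
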